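\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf Global and efficient estimation of a pure-jump stable Cox-Ingersoll-Ross process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
A pure-jump $\alpha$-stable Cox-Ingersoll-Ross process, $\alpha\in(1,2)$, is observed at the times $i/n$ of $[0,1]$, with unknown drift, scale and jump activity. Bayraktar and Cl\'ement showed that the stable quasi-likelihood equation has a consistent root and conjectured that this root is efficient. We prove the conjecture by establishing the LAMN property of the exact model. We also make their result global. With probability tending to one, this root is the unique maximizer of the quasi-likelihood on the whole parameter space and the only root in any given compact neighborhood of the true value. It is asymptotically equivalent to the exact maximum likelihood estimator on such a neighborhood. Along the way, we show that the total variation distance between the observations and the Euler scheme is equivalent to an explicit constant times $n^{1/2-1/\alpha}$.

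\noindent
\textbf{MSC 2020}. 60G52; 62B15; 62F12; 62M05.

\noindent
\textbf{Key words}: Cox-Ingersoll-Ross process; stable process; LAMN property; asymptotic efficiency; quasi-likelihood; total variation.

\section{Introduction}

The stable Cox-Ingersoll-Ross (CIR) process is a continuous-state branching process with immigration \cite{KW,FuLi}, used in particular as a model for interest rates \cite{JMS}. Its pure-jump version solves
\begin{equation}\label{E:sde}
dX_t=(a-bX_t)dt+\delta X_{t-}^{1/\alpha}dL^\alpha_t,\qquad X_0=x_0>0,
\end{equation}
where $L^\alpha$ is a spectrally positive stable process of index $\alpha\in(1,2)$. We are interested in the estimation of $\theta=(a,b,\delta,\alpha)$ from $(X_{i/n})_{0\le i\le n}$.

This problem was introduced by Bayraktar and Cl\'ement \cite{BC}, who use the stable quasi-likelihood of Masuda \cite{Masuda19} and Cl\'ement and Gloter \cite{CG20}. Their main result (Theorem 4.1) is that the quasi-likelihood equation has \emph{some} root which is consistent and asymptotically mixed normal. They leave two questions open. The first is optimality: no lower bound is known for this model, and they conjecture that their estimator is rate optimal and efficient (Remark 4.1). The second is the identification of the good root. They obtain global uniqueness for the drift, when preliminary estimators of $(\delta,\alpha)$ are plugged in, and point to the asymmetry of the noise as the obstacle for the full parameter (Remark 4.2).

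Let us recall what is known on lower bounds for stable-driven models. Brouste and Masuda \cite{BM} proved local asymptotic normality for a symmetric stable L\'evy process, with a non-diagonal rate. The local asymptotic mixed normality (LAMN) property was obtained by Cl\'ement, Gloter and Nguyen \cite{CGN} for equations with constant scale coefficient and known index. For Ornstein-Uhlenbeck models, it is due to Masuda \cite{Masuda23} in the symmetric case and to Kawamo and Masuda \cite{KM} for a skewness in $(-1,1)$; the latter work also compares local maxima of the exact and approximate likelihoods. Cl\'ement \cite{Cle} proposed to reach efficiency through the total variation distance to the Euler scheme. For a non-constant scale coefficient and $\alpha>1$ she bounds this distance by $Cn^{1/2-1/\alpha}$, provided that the coefficient is smooth and bounded away from zero and that the L\'evy measure is symmetric with small support. Brouste, Denis and Ng\^o \cite{BDN} proved the LAMN property for Euler-type schemes with symmetric noise and transferred the lower bounds to the equation when the scale is constant. None of these results covers \eqref{E:sde}, where the scale depends on the state and degenerates at zero, the jumps are unbounded, and the stable density decays faster than exponentially on one side.

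We answer both questions, under the assumptions of \cite{BC}, by combining three arguments. First, the affine structure of \eqref{E:sde} gives an expansion of the transition density in small time. It yields the exact asymptotics of the total variation distance to the Euler scheme, and it shows that the exact and approximate log-likelihoods are close. Second, a change of parameter depending on $n$ turns the quasi-likelihood into the likelihood of a regression model. We maximize it globally by the compactification method of Wald \cite{Wald}, in the continuous parametrization of stable laws \cite{Nolan,Zol}. Third, we exclude spurious roots by means of the classical fact that relative entropy decreases under convolution. For stable laws this provides a direction in which the limit contrast is strictly monotone, and no symmetry is needed.

Section \ref{S:prelim} collects facts on the process and on stable densities. Section \ref{S:approx} compares the model with its Euler scheme. The statistical results are stated in Section \ref{S:main}, and all proofs are given in Section \ref{S:proofs}.

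We write $z_+=\max(z,0)$ and $z_-=\max(-z,0)$. The letters $C,c,q$ stand for positive constants which may vary from line to line.

\section{Preliminaries}\label{S:prelim}

The parameter space is $\Theta=(0,\infty)\times\R\times(0,\infty)\times(1,2)$. We set $\beta=\alpha-1$ and $\kappa=1/|\cos(\pi\alpha/2)|$, and normalize $L^\alpha$ as in \cite{BC}:
\[
\Phi(\lambda):=\E e^{-\lambda L^\alpha_1}=e^{\kappa\lambda^\alpha},\qquad \re\lambda\ge0 .
\]
In particular $\E e^{iuL_1^\alpha}=\exp(-|u|^\alpha+it_\alpha u|u|^\beta)$ with $t_\alpha=\tan(\pi\alpha/2)$. For $\theta\in\Theta$, equation \eqref{E:sde} has a unique non-negative strong solution \cite{FuLi}. Its Laplace transform is given, for $\re u\geq 0$, by
\begin{equation}\label{E:laplace}
\begin{split}
\E(e^{-uX_t}\mid X_0=x)&=\exp\Big(-xV_t(u)-a\int_0^tV_s(u)ds\Big),\\
V_s(u)&=ue^{-bs}\Big(1+\beta\kappa\delta^\alpha u^\beta\int_0^se^{-\beta br}dr\Big)^{-1/\beta}.
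\end{split}
\end{equation}
See \cite{KW} or \cite[Section 5.1]{BC} for $u\ge0$; the general case follows by analytic continuation. We need a version of the moment bounds of \cite{BC} which is uniform in $\theta$.

\begin{prop}\label{P:mom}
For $K\subset\Theta$ compact, $\sup_{\theta\in K}\sup_{t\le1}\E_\theta(X_t+X_t^{-2})<\infty$. Moreover $\inf_{t\le1}X_t>0$ almost surely.
\end{prop}

The density $\varphi_\alpha$ of $L_1^\alpha$ is positive and smooth in $(z,\alpha)$. We set
\[
h_\alpha=\varphi_\alpha'/\varphi_\alpha,\qquad k_\alpha(z)=1+zh_\alpha(z),\qquad f_\alpha=\partial_\alpha\varphi_\alpha/\varphi_\alpha .
\]
These three functions are centered under $\varphi_\alpha$. The following classical properties hold uniformly for $\alpha$ in compact subsets of $(1,2)$, see \cite[Section 2.5]{Zol} and \cite[Section 3]{BC}. With $B_\alpha=\beta\kappa^{-1/\beta}\alpha^{-\alpha/\beta}$,
\begin{equation}\label{E:tails}
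\varphi_\alpha(z)\asymp(1+z)^{-1-\alpha}\ \text{ for } z\ge0,\qquad \log\varphi_\alpha(z)\sim-B_\alpha|z|^{\alpha/\beta}\ \text{ as } z\to-\infty .
\end{equation}
For $1\le j+l\le2$,
\begin{equation}\label{E:der}
|\partial_z^j\partial_\alpha^l\log\varphi_\alpha(z)|\le
\begin{cases}C(1+z)^{-j}\log^l(2+z),&z\ge0,\\ C(1+|z|)^q,&z\le0.\end{cases}
\end{equation}
Finally,
\begin{equation}\label{E:k}
\lim_{z\to+\infty}k_\alpha(z)=-\alpha,\qquad\lim_{z\to-\infty}k_\alpha(z)=-\infty .
\end{equation}
The leading correction to the Euler scheme will involve the function
\[
\chi_\alpha(z)=-\frac{z}{2\alpha}\big(k_\alpha(z)+\alpha\big).
\]

\begin{lem}\label{L:stable}
(i) For $\lambda\in i\R$, the transforms $\int e^{-\lambda z}g(z)\varphi_\alpha(z)dz$ of $g=h_\alpha,k_\alpha,\chi_\alpha$ are respectively
\[
\lambda\Phi(\lambda),\qquad-\alpha\kappa\lambda^\alpha\Phi(\lambda),\qquad-\tfrac\alpha2\kappa^2\lambda^{2\alpha-1}\Phi(\lambda).
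\]
In particular $\chi_\alpha$ is centered and not zero. Moreover $|\chi_\alpha(z)|+|\chi_\alpha'(z)|\le C(1+z_-)^q$, locally uniformly in $\alpha$.

(ii) The density $\psi_\alpha(z)=\varphi_\alpha(z+t_\alpha)$ extends continuously to $(z,\alpha)\in\R\times[1,2]$. For every $\alpha\in[1,2]$, $\psi_\alpha$ is a probability density whose characteristic function has modulus $e^{-|u|^\alpha}$, and $\psi_\alpha(z)\le C(1+|z|)^{-3/2}$ with an absolute constant $C$.
\end{lem}

The next lemma is the key to the uniqueness of the root. We denote by $\KL$ the Kullback-Leibler divergence.

\begin{lem}\label{L:entropy}
Fix $\alpha\in(1,2)$ and let $P$ and $Q$ be the laws of $L_1^\alpha$ and $m+e^\tau L_1^\alpha$. Then $H(m,\tau)=\KL(P\|Q)$ is finite and of class $\mathcal C^1$ on $\R^2$, and
\[
m\,\partial_mH(m,\tau)+(1-e^{-\alpha\tau})\,\partial_\tau H(m,\tau)>0\qquad\text{for }(m,\tau)\ne(0,0).
\]
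\end{lem}

\section{Likelihood approximation and limit theorems}\label{S:approx}

We write $x_i=X_{i/n}$ and denote by $P^n_\theta$ the law of $(x_1,\dots,x_n)$. Let $Q^n_\theta$ be the law of the Euler scheme started from $x_0$. This is the law on $\R^n$ under which the variables
\[
z_i^n(\theta)=\frac{x_i-x_{i-1}-(a-bx_{i-1})/n}{\delta(|x_{i-1}|/n)^{1/\alpha}},\qquad1\le i\le n,
\]
are independent with density $\varphi_\alpha$. Its log-density is the quasi-log-likelihood of \cite{BC},
\[
L_n(\theta)=\sum_{i=1}^n\log\frac{\varphi_\alpha(z_i^n(\theta))}{\delta(|x_{i-1}|/n)^{1/\alpha}},
\]
which makes sense on the larger set $\Theta'=\R^2\times(0,\infty)\times(1,2)$.

We will use the central limit theorem of \cite[Theorem 3.2]{BC}, which reads as follows. Let $G:\R\to\R^d$ be $\mathcal C^1$, centered under $\varphi_\alpha$, with $|G(z)|+|G'(z)|\le C(1+z_-^q+\log^q(1+z_+))$. Let $F:(0,\infty)\to\R^{d\times d}$ be continuous with $\|F(x)\|\le C(1+x^q+x^{-q})$. Then under $\PP_\theta$, stably in law,
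\begin{equation}\label{E:clt}
\frac1{\sqrt n}\sum_{i=1}^nF(x_{i-1})G(z_i^n(\theta))\longrightarrow\Big(\int_0^1F(X_s)\,\E[GG^T(L_1^\alpha)]\,F(X_s)^Tds\Big)^{1/2}\mathcal N .
\end{equation}
Here and below $\mathcal N$ is a standard Gaussian vector independent of $X$.

We now expand the transition density. For $t\in(0,1]$ and $x>0$ we put
\[
\sigma=\delta(xt)^{1/\alpha},\qquad\ve=\frac\sigma x,\qquad w(x)=x^{-1}+x^{1/2},\qquad\rho=t^{1/\alpha}w(x).
\]
With $g_s=t^{-1}\int_0^se^{-\beta br}dr$, we also define
\begin{equation}\label{E:d}
\begin{split}
d_1&=\frac1\sigma\Big(x(1-bt-e^{-bt})+a\int_0^t(1-e^{-bs})ds\Big),\\
d_2&=e^{-bt}g_t-1+\frac ax\int_0^te^{-bs}g_sds .
\end{split}
\end{equation}
For $\theta$ in a compact subset of $\Theta$, it is immediate that
\begin{equation}\label{E:dbound}
|d_1|\le Ct^{2-1/\alpha}w(x),\qquad|d_2|\le Ctw(x),\qquad|d_1|+|d_2|+\ve\le C\rho .
\end{equation}

\begin{prop}\label{P:exp}
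Given $X_0=x$, the variable $(X_t-x-(a-bx)t)/\sigma$ has a density $\bar p(z)$, which is continuous in $(\theta,z)$. Write
\[
\bar p=(1+\eta)\varphi_\alpha+r,\qquad\eta=d_1h_\alpha-\frac{d_2}\alpha k_\alpha+\ve\chi_\alpha .
\]
For every compact $K\subset\Theta$ there is a constant $C$ such that, for $\theta\in K$, $t\in(0,1]$ and $x>0$,
\[
\int|r(z)|dz\le C\rho^2,\qquad\text{and}\qquad|r(z)|\le\frac{C\rho^2}{1+z^2}\quad\text{if }\rho\le1 .
\]
\end{prop}

Thus $P^n_\theta$ has a density, and we denote by $L_n^*(\theta)$ the exact log-likelihood. The expansion also gives the total variation distance $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$ between the two models.

\begin{thm}\label{T:TV}
For every compact $K\subset\Theta$ there is a constant $C$ such that
\[
d_{TV}(P_\theta^n,Q_\theta^n)\le Cn^{1/2-1/\alpha},\qquad\theta\in K,\ n\ge1 .
\]
This rate is exact: for every $\theta\in\Theta$,
\[
\lim_{n\to\infty}n^{1/\alpha-1/2}\,d_{TV}(P_\theta^n,Q_\theta^n)=\frac{\delta}{\sqrt{2\pi}}\big(\E\chi_\alpha^2(L_1^\alpha)\big)^{1/2}\,\E_\theta\Big[\Big(\int_0^1X_s^{2/\alpha-2}ds\Big)^{1/2}\Big]\in(0,\infty).
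\]
\end{thm}

In particular the experiments $(P^n_\theta)_{\theta\in K}$ and $(Q^n_\theta)_{\theta\in K}$ are asymptotically equivalent in the sense of Le Cam.

\section{Main results}\label{S:main}

The true value is $\theta_0=(a_0,b_0,\delta_0,\alpha_0)\in\Theta$. Unless otherwise specified, probabilities are computed under $\PP_{\theta_0}$. We set $y_i=z_i^n(\theta_0)$ and introduce the rate matrix and the score
\[
u_n=\frac1{\sqrt n}\begin{pmatrix}n^{1-1/\alpha_0}&0&0&0\\0&n^{1-1/\alpha_0}&0&0\\0&0&\delta_0&-\frac{\delta_0\log n}{\alpha_0^2}\\0&0&0&1\end{pmatrix},\qquad
S(x,y)=\begin{pmatrix}-\delta_0^{-1}x^{-1/\alpha_0}h_{\alpha_0}(y)\\ \delta_0^{-1}x^{1-1/\alpha_0}h_{\alpha_0}(y)\\-k_{\alpha_0}(y)\\ f_{\alpha_0}(y)+\frac{\log x}{\alpha_0^2}k_{\alpha_0}(y)\end{pmatrix}.
\]
With $\mathcal I(x)=\int SS^T(x,y)\varphi_{\alpha_0}(y)dy$, let
\[
\Delta_n=\frac1{\sqrt n}\sum_{i=1}^nS(x_{i-1},y_i),\qquad I_n=\frac1n\sum_{i=1}^n\mathcal I(x_{i-1}),\qquad I=\int_0^1\mathcal I(X_s)ds .
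\]
The matrix $I$ is the information matrix $I(\theta_0)$ of \cite[Theorem 4.1]{BC}, where it is shown to be positive definite. The other rate matrices allowed there differ from $u_n$ by a factor with an invertible limit. We have $I_n\to I$ almost surely, so that by \eqref{E:clt}
\begin{equation}\label{E:score}
(\Delta_n,I_n)\longrightarrow(I^{1/2}\mathcal N,I)\qquad\text{stably in law.}
\end{equation}

\subsection{Joint estimation}

Our first theorem identifies the estimator without any localization or preliminary estimation. Fix a compact set $A\subset(1,2)$ containing $\alpha_0$ in its interior, and a sequence $l_n\to\infty$ with $l_n=o(\log n)$. We put
\[
K_n=\{\theta\in\Theta':\ \alpha\in A,\ |\log\delta|\le l_n\}.
\]
The drift is unrestricted in $K_n$. Any compact subset of $\Theta$ is eventually contained in $K_n$, for a suitable $A$.

\begin{thm}\label{T:global}
With probability tending to one,
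\begin{enumerate}
\item[(i)] $L_n$ attains its supremum over $\Theta'$ at a unique point $\hat\theta_n$, which belongs to $\Theta$;
\item[(ii)] $\hat\theta_n$ belongs to $K_n$ and is the only solution of $\nabla L_n(\theta)=0$ in $K_n$.
\end{enumerate}
Moreover, with $\hat\theta_n$ defined arbitrarily when (i) fails,
\begin{equation}\label{E:lin}
u_n^{-1}(\hat\theta_n-\theta_0)=I_n^{-1}\Delta_n+o_P(1)\longrightarrow I^{-1/2}\mathcal N\qquad\text{stably in law.}
\end{equation}
\end{thm}

By (ii), the consistent root of \cite{BC} coincides with $\hat\theta_n$ with probability tending to one.

\begin{rem}
We do not exclude stationary points of $L_n$ outside $K_n$, for instance with $\delta$ of the order of a power of $n$. By (i), such points cannot be global maximizers.
\end{rem}

\subsection{LAMN property and efficiency}

We turn to the exact likelihood.

\begin{thm}\label{T:LAMN}
(i) The family $(P_\theta^n)$ has the LAMN property at $\theta_0$, with rate $u_n$ and information $I$. More precisely, \eqref{E:score} holds and, for every $R>0$,
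\[
\sup_{|v|\le R}\Big|L_n^*(\theta_0+u_nv)-L_n^*(\theta_0)-v^T\Delta_n+\frac12v^TI_nv\Big|\longrightarrow0\qquad\text{in probability.}
\]
(ii) Let $K\subset\Theta$ be a compact neighborhood of $\theta_0$ and let $\theta_n^*$ be a measurable maximizer of $L_n^*$ on $K$. Then $u_n^{-1}(\theta_n^*-\hat\theta_n)\to0$ in probability.
\end{thm}

The conjecture of \cite{BC} follows.

\begin{coro}\label{C:eff}
The estimator $\hat\theta_n$ is regular: if $v_n\to v$ and $\theta_n=\theta_0+u_nv_n$, then $(u_n^{-1}(\hat\theta_n-\theta_n),I_n)$ converges in law under $P^n_{\theta_n}$ to $(I^{-1/2}\mathcal N,I)$, where $I$ has its law under $\PP_{\theta_0}$.

It is also locally asymptotically minimax. Let $F:\R^4\to[0,\infty)$ be bounded and continuous, with convex symmetric sublevel sets. Every sequence of estimators $\tilde\theta_n$ satisfies
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|v|\le R}\E_{\theta_0+u_nv}F\big(u_n^{-1}(\tilde\theta_n-\theta_0)-v\big)\ge\E F(I^{-1/2}\mathcal N),
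\]
and for $\tilde\theta_n=\hat\theta_n$ the supremum converges to the right-hand side, for every $R$.
\end{coro}

The proof only uses \eqref{E:lin}. Hence the corollary also applies to $\theta_n^*$, and to the one-step estimator of \cite[Section 4.2]{BC}, which is shown there to be asymptotically equivalent to the consistent root.

\section{Proofs}\label{S:proofs}

\subsection{Proof of Proposition \ref{P:mom}}

We have $\E X_t=x_0e^{-bt}+a\int_0^te^{-bs}ds$. The jump part of the generator maps $e^{-ux}$ to $\kappa\delta^\alpha xu^\alpha e^{-ux}$. Since $x^{-2}=\int_0^\infty ue^{-ux}du$, the generator maps $x^{-2}$ to
\[
-2ax^{-3}+2bx^{-2}+\kappa\delta^\alpha\Gamma(2+\alpha)x^{-1-\alpha}.
\]
As $a>0$ and $\alpha<2$, this is bounded above on $(0,\infty)$, uniformly on $K$. For $\epsilon<x_0$ let $T=\inf\{t:X_t\le\epsilon\}$. Since $X$ has no negative jumps, It\^o's formula gives $\E X_{t\wedge T}^{-2}\le x_0^{-2}+C$ for $t\le1$. Therefore $\PP(T\le1)\le C\epsilon^2$, and we conclude by Fatou's lemma as $\epsilon\to0$.

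\subsection{Proof of Lemma \ref{L:stable}}

(i) Under the transform, differentiation in $z$ becomes multiplication by $\lambda$, and multiplication by $z$ becomes $-\partial_\lambda$. Since $h_\alpha\varphi_\alpha=\varphi_\alpha'$ and $k_\alpha\varphi_\alpha=(z\varphi_\alpha)'$, we get the first two formulas. The third transform is
\[
\tfrac12\partial_\lambda\big[(1-\kappa\lambda^\alpha)\Phi\big]=-\tfrac\alpha2\kappa^2\lambda^{2\alpha-1}\Phi .
\]
The bound on $\chi_\alpha'$, and the bound on $\chi_\alpha$ for $z\le1$, follow from \eqref{E:der}. For $z\geq1$, we move the contour in the inversion formula from $i\R$ to the rays $\arg\lambda=\pm\pi/\alpha$. This is legitimate because $\re\lambda^\alpha\le-c|\lambda|^\alpha$ and $\re\lambda\le0$ in the swept sectors. We obtain
\[
|\chi_\alpha\varphi_\alpha(z)|\le C\int_0^\infty s^{2\alpha-1}e^{-sz|\cos(\pi/\alpha)|}ds\le Cz^{-2\alpha},
\]
so that $|\chi_\alpha(z)|\le Cz^{1-\alpha}$ by \eqref{E:tails}.

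(ii) The characteristic function of $\psi_\alpha$ is $\hat\psi_\alpha(u)=\exp(-|u|^\alpha+it_\alpha u(|u|^\beta-1))$. We have $t_2=0$, and $\beta t_\alpha\to-2/\pi$ as $\alpha\to1$. So $\hat\psi_\alpha$ extends continuously to $\alpha\in[1,2]$, and so does $\psi_\alpha$ by Fourier inversion. Since $\beta t_\alpha$ is bounded, we have uniformly in $\alpha$
\[
|\hat\psi_\alpha'(u)|\le C(1+|\log|u||)e^{-|u|/2},\qquad|\hat\psi_\alpha''(u)|\le C|u|^{-1}e^{-|u|/2}.
\]
For $|z|\ge2$, we integrate by parts in the inversion formula once on $\R$, and a second time on $\{|u|>1/|z|\}$. This gives $\psi_\alpha(z)\le Cz^{-2}\log|z|$. As $\psi_\alpha$ is uniformly bounded, the result follows.

\subsection{Proof of Lemma \ref{L:entropy}}

Finiteness and smoothness follow from \eqref{E:tails} and \eqref{E:der}. Let $\pi_t$ be the law of $L_t^\alpha$. By strict stability and the invariance of $\KL$ under dilations,
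\[
\KL(P*\pi_t\|Q*\pi_t)=H\Big(\frac m{(1+t)^{1/\alpha}},\ \frac1\alpha\log\frac{e^{\alpha\tau}+t}{1+t}\Big).
\]
The derivative at $t=0$ is $-\alpha^{-1}[m\partial_mH+(1-e^{-\alpha\tau})\partial_\tau H]$. We have to show that it is negative.

Write the restriction of the L\'evy measure to $[1,2]$ as $\lambda\pi$, with $\lambda>0$ and $\pi$ a probability measure. Separating the jumps of size in $[1,2]$, we get
\[
\pi_t=\big(e^{-\lambda t}\delta_{\{0\}}+(1-e^{-\lambda t})\,\pi*\pi_t'\big)*\pi_t''
\]
for some probability measures $\pi_t',\pi_t''$. The divergence is jointly convex and does not increase under convolution. Hence
\[
\KL(P*\pi_t\|Q*\pi_t)\le e^{-\lambda t}\KL(P\|Q)+(1-e^{-\lambda t})\KL(P*\pi\|Q*\pi),
\]
and the derivative at $0$ is at most $-\lambda[\KL(P\|Q)-\KL(P*\pi\|Q*\pi)]$.

Suppose that this bracket vanishes. Let $g=dP/dQ$, and let $Y\sim Q$ and $U\sim\pi$ be independent. The likelihood ratio of the convolutions at $Y+U$ is $\E[g(Y)\mid Y+U]$. By the equality case of Jensen's inequality, $g(Y)$ is almost surely a function of $Y+U$. Now $Q$ has a positive density on $\R$, $\pi$ has a positive density on $[1,2]$, and $g$ is continuous. So $g$ is constant on $[y-2,y-1]$ for almost every $y$, hence on $\R$. This means that $P=Q$, that is $(m,\tau)=(0,0)$.

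\subsection{Proof of Proposition \ref{P:exp}}

All constants are uniform in $\theta\in K$, $t\in(0,1]$ and $x>0$. By \eqref{E:laplace}, the rescaled increment has Laplace transform $e^{\Psi(\lambda)}$, where
\[
\Psi(\lambda)=\frac\lambda\sigma\big(x+(a-bx)t\big)-xV_t(\lambda/\sigma)-a\int_0^tV_s(\lambda/\sigma)ds .
\]
We take $\lambda=iy$ with $y\in\R$.

\medskip\noindent
1. \underline{Decay of the characteristic function.} For $u>0$ we have $V_s(iu)=iue^{-bs}(1+\zeta_s)^{-1/\beta}$, with $\arg\zeta_s=\beta\pi/2$ and $|\zeta_s|\asymp su^\beta$. Let $\phi=\arg(1+\zeta_s)\in(0,\beta\pi/2)$. Then
\[
\re V_s(iu)=ue^{-bs}|1+\zeta_s|^{-1/\beta}\sin(\phi/\beta),\qquad\sin(\phi/\beta)\ge\sin\phi=\frac{\operatorname{Im}\zeta_s}{|1+\zeta_s|}.
\]
Consequently, for all real $u$,
\[
\re V_s(iu)\ge c\,s|u|^\alpha(1+s|u|^\beta)^{-\alpha/\beta}.
\]
For $u=y/\sigma$ we have $xt|u|^\alpha=\delta^{-\alpha}|y|^\alpha$ and $t|u|^\beta=\delta^{-\alpha}\ve|y|^\beta$. It follows that $x\re V_t(iu)\ge c\min(|y|^\alpha,\ve^{-\alpha/\beta})$. If $\ve|y|^\beta>1$, then $[0,t]$ contains $[0,c|u|^{-\beta}]$, whence $\int_0^t\re V_s(iu)ds\ge c|u|^{2-\alpha}$. Also $|u|\ge c\ve^{1/\beta}|y|$, because $t\le1$. We have proved that
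\begin{equation}\label{E:decay}
\re\Psi(iy)\le\begin{cases}-c|y|^\alpha&\text{if }\ve|y|^\beta\le1,\\-c\ve^{-\alpha/\beta}-c(\ve^{1/\beta}|y|)^{2-\alpha}&\text{if }\ve|y|^\beta>1.\end{cases}
\end{equation}
Existence and continuity of $\bar p$ follow by Fourier inversion. If $\rho>1$, then $\int|r|\le2+C\rho\le C\rho^2$ by \eqref{E:dbound} and Lemma \ref{L:stable}. From now on $\rho\le1$.

\medskip\noindent
2. \underline{Expansion of the exponent.} Let $\zeta=\kappa\ve\lambda^\beta$, so that $\re\zeta\ge0$, and let $\omega(\zeta)=1-(1+\beta\zeta)^{-1/\beta}$. Then $V_s(\lambda/\sigma)=(\lambda/\sigma)e^{-bs}(1-\omega(g_s\zeta))$, and
\[
\Psi(\lambda)=d_1\lambda+\frac\lambda\ve\Big[e^{-bt}\omega(g_t\zeta)+\frac ax\int_0^te^{-bs}\omega(g_s\zeta)ds\Big].
\]
Define $\omega_2,\omega_3$ by $\omega(\zeta)=\zeta+\omega_2(\zeta)=\zeta-\frac\alpha2\zeta^2+\omega_3(\zeta)$. The derivatives $\omega''$ and $\omega'''$ are bounded on the right half-plane. So Taylor's formula gives $|\zeta^l\omega_j^{(l)}(\zeta)|\le C|\zeta|^j$ there, for $j=2,3$ and $l=0,1,2$. We obtain $D:=\Psi-\kappa\lambda^\alpha=D_1+D_2$, with
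\begin{align*}
D_1&=d_1\lambda+d_2\kappa\lambda^\alpha-\tfrac\alpha2\kappa^2\ve\lambda^{2\alpha-1},\\
D_2&=\frac\lambda\ve\Big[\frac\alpha2(1-e^{-bt}g_t^2)\zeta^2+e^{-bt}\omega_3(g_t\zeta)+\frac ax\int_0^te^{-bs}\omega_2(g_s\zeta)ds\Big].
\end{align*}
We have $|1-e^{-bt}g_t^2|\le Ct$ and $t+t/x+\ve\le C\rho$. Hence, for $y\neq0$ and $l\le2$,
\[
|\partial_y^lD_2|\le C\rho^2\big(|y|^{2\alpha-1-l}+|y|^{3\alpha-2-l}\big).
\]
For a function $G$ of $y$, put $N(G)=|G|+|G'|+\min(1,|y|^{2-\alpha})|G''|$. Then $N(G_1G_2)\le CN(G_1)N(G_2)$, and
\[
N(D_1)+N(D)\le C\rho(1+|y|)^4,\qquad N(D_2)\le C\rho^2(1+|y|)^4 .
\]

\noindent
3. \underline{Inversion.} By Lemma \ref{L:stable} (i), the transform of $r$ is
\[
\hat r=e^\Psi-\Phi(1+D_1)=\Phi D_2+D^2\int_0^1(1-s)\Phi e^{sD}ds .
\]
If $\ve|y|^\beta\le1$, then $|\Phi e^{sD}|=|\Phi|^{1-s}|e^\Psi|^s\le e^{-c|y|^\alpha}$ by \eqref{E:decay}. The second expression gives
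\[
N(\hat r)\le C\rho^2(1+|y|)^qe^{-c|y|^\alpha}.
\]
If $\ve|y|^\beta>1$, the first expression gives $N(\hat r)\le C(1+|y|)^q(|e^\Psi|+e^{-|y|^\alpha})$. By \eqref{E:decay}, the integral of this bound over $\{\ve|y|^\beta>1\}$ is at most $C\ve^{-q}\exp(-c\ve^{-\alpha/\beta})\le C\ve^2$. Recall that $\ve\le C$, so that this region stays away from $0$.

Since $|y|^{\alpha-2}$ is locally integrable, we conclude that $\int(|\hat r|+|\hat r''|)dy\le C\rho^2$. The function $\hat r$ is $\mathcal C^1$ and its derivative is absolutely continuous. Fourier inversion therefore yields $(1+z^2)|r(z)|\le C\rho^2$, which proves both bounds.

\subsection{Proof of Theorem \ref{T:TV}}

Put $s_n=n^{1/2-1/\alpha}$ and $z_i=z_i^n(\theta)$. We work under $Q=Q^n_\theta$, with the filtration generated by the $x_i$. Since $Q$ has an almost everywhere positive density, $P^n_\theta\ll Q$. Let $(Z_i)_{0\le i\le n}$ be the density process. Denote by $\rho_i$, $\ve_i$, $\eta_i$, $r_i$ the values of $\rho$, $\ve$, $\eta(z_i)$, $(r/\varphi_\alpha)(z_i)$ for $t=1/n$ and $x=x_{i-1}$. When $x_{i-1}\le0$ we have $Z_{i-1}=0$, and we set these four quantities and $w(x_{i-1})$ equal to zero. By Proposition \ref{P:exp} and Lemma \ref{L:stable},
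\[
Z_i-Z_{i-1}=Z_{i-1}(\eta_i+r_i),\qquad\E_{i-1}\eta_i=0,\qquad\E_{i-1}(\eta_i^2+|r_i|)\le C\rho_i^2,
\]
where $\E_{i-1}$ is the conditional expectation given $x_1,\dots,x_{i-1}$. By Proposition \ref{P:mom},
\begin{equation}\label{E:sum}
\E_Q\sum_{i=1}^nZ_{i-1}\rho_i^2=n^{-2/\alpha}\sum_{i=1}^n\E_\theta w(X_{(i-1)/n})^2\le Cs_n^2 .
\end{equation}
So the martingale $N_k=\sum_{i\le k}Z_{i-1}\eta_i$ satisfies
\begin{equation}\label{E:ZN}
\E_Q\max_k|Z_k-1-N_k|\le Cs_n^2 .
\end{equation}

\noindent
1. \underline{Upper bound.} Let $U=\max_k|Z_k-1|$, which is integrable. We use Lenglart's inequality $\E\max_k|N_k|\le3\E\langle N\rangle_n^{1/2}$, see \cite{Len}. Combined with the Cauchy-Schwarz inequality and \eqref{E:sum}, it gives
\[
\E_Q\max_k|N_k|\le C\,\E_Q\Big[(1+U)^{1/2}\Big(\sum_iZ_{i-1}\rho_i^2\Big)^{1/2}\Big]\le C(1+\E_QU)^{1/2}s_n .
\]
Thus $\E_QU\le C(1+\E_QU)^{1/2}s_n+Cs_n^2$. As $s_n\le1$, this implies $\E_QU\le Cs_n$. The first claim follows because $d_{TV}(P^n_\theta,Q)=\frac12\E_Q|Z_n-1|$.

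\medskip\noindent
2. \underline{Exact constant.} Let
\[
N'=\sum_iZ_{i-1}{\bf1}_{Z_{i-1}\le2}\,\eta_i,\qquad N''=\sum_i\ve_i\chi_\alpha(z_i).
\]
Since $Z_i{\bf1}_{Z_i>2}\le2U$, the same argument as above gives $\E_Q|N_n-N'|\le C(\E_QU)^{1/2}s_n=o(s_n)$. In view of \eqref{E:ZN},
\[
d_{TV}(P^n_\theta,Q)=\tfrac12\E_Q|N'|+o(s_n).
\]
By \eqref{E:sum}, $N'/s_n$ is bounded in $L^2(Q)$, so it is enough to find its limit law. By \eqref{E:dbound}, the predictable quadratic variation of $N'-N''$ is at most
\[
C\Big(U^2s_n^2+\frac1n\Big)\frac1n\sum_iw(x_{i-1})^2 .
\]
The last average is tight under $P^n_\theta$, hence under $Q$ by the first step. Moreover $U\to0$ in probability and $1/n=o(s_n^2)$. So $(N'-N'')/s_n\to0$ in $Q$-probability, again by Lenglart's inequality. Finally, under $P^n_\theta$,
\[
\frac{N''}{s_n}=\frac\delta{\sqrt n}\sum_ix_{i-1}^{1/\alpha-1}\chi_\alpha(z_i)\longrightarrow\delta\Big(\E\chi_\alpha^2(L_1^\alpha)\int_0^1X_s^{2/\alpha-2}ds\Big)^{1/2}\mathcal N
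\]
in law, by \eqref{E:clt} and Lemma \ref{L:stable}. The same limit holds under $Q$ by the first step. We conclude with $\E|\mathcal N|=\sqrt{2/\pi}$.

\subsection{Reduction to a regression model}\label{Ss:red}

Let $T_n$ be the diffeomorphism from $\Theta'$ onto $\R^3\times(1,2)$ which maps $\theta$ to $\vt=(\mu_1,\mu_2,\tau,\alpha)$, where
\begin{equation}\label{E:Tn}
\mu=(\mu_1,\mu_2)=n^{1/\alpha_0-1}(a-a_0,b-b_0),\qquad\tau=\log\frac\delta{\delta_0}+\Big(\frac1{\alpha_0}-\frac1\alpha\Big)\log n .
\end{equation}
We have $T_n(\theta_0)=\vt_0:=(0,0,0,\alpha_0)$. A Taylor expansion shows that, uniformly for $v$ in bounded sets,
\begin{equation}\label{E:chart}
\begin{split}
\sqrt n\,\big(T_n(\theta_0+u_nv)-\vt_0\big)&=v+O(n^{-1/2}\log^2n),\\
u_n^{-1}\big(T_n^{-1}(\vt_0+v/\sqrt n)-\theta_0\big)&=v+O(n^{-1/2}\log^2n).
\end{split}
\end{equation}
We define the following functions of $(x,y)$, which depend on $\vt$ but not on $n$:
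\[
m=\frac{\mu_1-\mu_2x}{\delta_0x^{1/\alpha_0}},\qquad s=e^\tau x^{1/\alpha-1/\alpha_0},\qquad z=\frac{y-m}s,\qquad\ell_\vt=\log\frac{\varphi_\alpha(z)}s .
\]
Then $z_i^n(\theta)$ is the value of $z$ at $(x_{i-1},y_i)$. Let $\Pi_n$ be the empirical measure of the points $(x_{i-1},y_i)$, $1\le i\le n$. Up to an additive term which does not depend on $\theta$,
\[
L_n(\theta)=nM_n(T_n(\theta)),\qquad M_n(\vt):=\Pi_n(\ell_\vt).
\]
Similarly $L_n^*(\theta)=nM_n^*(T_n(\theta))$, up to the same term. Here $M_n^*$ is obtained by replacing $\varphi_\alpha$ with the density $\bar p$ associated with $(\theta,1/n,x)$. Note also that $\nabla\ell_{\vt_0}=S$, so that $\Delta_n=\sqrt n\,\nabla M_n(\vt_0)$.

Let $\nu$ be the occupation measure of $X$ on $[0,1]$ and $\Pi(dx,dy)=\nu(dx)\varphi_{\alpha_0}(y)dy$. The transition laws have densities, so $\E\iint{\bf1}_{X_s=X_t}dsdt=0$, and $\nu$ almost surely has no atom. Fix $\gamma$ with $1<\gamma<\min(\alpha_0,2/\alpha_0)$ and put
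\[
W(y)=\exp\big(\gamma^{-1}B_{\alpha_0}y_-^{\alpha_0/(\alpha_0-1)}\big)+y_+^\gamma .
\]
By \eqref{E:tails}, $\Pi(W)<\infty$.

\begin{lem}\label{L:emp}
In probability, $\Pi_n\to\Pi$ weakly, $\Pi_n(W)\to\Pi(W)$, and
\begin{equation}\label{E:chi0}
n^{1-1/\alpha_0}\,\Pi_n\big(x^{1/\alpha_0-1}\chi_{\alpha_0}(y)\big)\to0 .
\end{equation}
\end{lem}

\begin{proof}
Under $Q^n_{\theta_0}$ the $y_i$ are independent with density $\varphi_{\alpha_0}$, and $y_i$ is independent of the past. Hence $\Pi_n(W)\to\Pi(W)$ in $Q^n_{\theta_0}$-probability. For bounded continuous $F$ and $G$, the martingale $n^{-1}\sum_iF(x_{i-1})(G(y_i)-\int G\varphi_{\alpha_0})$ tends to zero in $L^2(Q^n_{\theta_0})$. By Theorem \ref{T:TV}, both convergences hold in $P^n_{\theta_0}$-probability. Since $n^{-1}\sum_iF(x_{i-1})\to\nu(F)$ almost surely, the weak convergence follows. Finally \eqref{E:chi0} is a consequence of \eqref{E:clt}, as $1-1/\alpha_0<1/2$.
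\end{proof}

To prove a convergence in probability, it suffices to extract from each subsequence a further one along which the convergence is almost sure. We may therefore \emph{fix a path, and a subsequence along which the convergences of Lemma \ref{L:emp} hold for this path}. The rest of this subsection is deterministic, and constants may depend on the path. The variable $x$ ranges over a compact interval of $(0,\infty)$, $\nu$ has no atom, and $I$ is positive definite.

Since $W$ is uniformly integrable with respect to $(\Pi_n)$, we have for continuous functions $F_n$, $F$:
\begin{equation}\label{E:U}
F_n\to F\text{ locally uniformly and }|F_n|\le CW\quad\Longrightarrow\quad\Pi_n(F_n)\to\Pi(F).
\end{equation}
By \eqref{E:tails} and \eqref{E:der}, $\ell_\vt$ and its first two derivatives in $\vt$ are bounded by $CW$, locally uniformly in $\vt$. Therefore
\begin{equation}\label{E:C2}
M_n\to M\ \text{ in }\mathcal C^2_{loc}(\R^3\times(1,2)),\quad M(\vt):=\Pi(\ell_\vt),\quad\nabla M(\vt_0)=0,\quad\nabla^2M(\vt_0)=-I .
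\end{equation}
The last two identities are obtained by differentiating $\int e^{\ell_\vt}dy=1$.

For $\mathbf c=(c_1,c_2)\in\R^2$, let $R_{\mathbf c}(x,y)=x^{1/\alpha_0}y-c_1-c_2x$. The next lemma says that the data do not concentrate near a regression curve.

\begin{lem}\label{L:strip}
If $\mathbf c_n\in\R^2$ and $r_n>0$ satisfy $r_n/(1+|\mathbf c_n|)\to0$, then $\Pi_n(|R_{\mathbf c_n}|\le r_n)\to0$.
\end{lem}

\begin{proof}
Along a subsequence, $F_n=R_{\mathbf c_n}/(1+|\mathbf c_n|)$ converges locally uniformly to a function $F=e_0x^{1/\alpha_0}y-e_1-e_2x$ with $(e_0,e_1,e_2)\ne0$. For $\epsilon>0$, the indicator of $\{|R_{\mathbf c_n}|\le r_n\}$ is eventually bounded by $2(1-|F_n|/\epsilon)_+$. By \eqref{E:U}, the upper limit of its integral is at most $2\Pi(|F|\le\epsilon)$. As $\epsilon\to0$ this tends to $2\Pi(F=0)$, which is zero since $y$ has a density and $\nu$ has no atom.
\end{proof}

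In the three following lemmas, $(\theta_n)$ is an arbitrary sequence in $\Theta'$ and $\vt_n=T_n(\theta_n)=(\mu_n,\tau_n,\alpha_n)$. The functions $m,s,z$ are evaluated at $\vt_n$, and $K$ is a compact subset of $\Theta$.

\begin{lem}\label{L:max}
If $\liminf M_n(\vt_n)\ge M(\vt_0)$, then $\vt_n\to\vt_0$. The same holds with $M_n^*$ in place of $M_n$, provided that $\theta_n\in K$.
\end{lem}

\begin{proof}
The function $j_\alpha(x)=t_\alpha(x^{1/\alpha}-x)$ extends continuously to $\alpha\in[1,2]$, with $j_1(x)=\frac2\pi x\log x$. With $\mathbf c=(\mu_1/\delta_0,\,e^\tau t_\alpha-\mu_2/\delta_0)$ we have
\begin{equation}\label{E:repar}
e^{\ell_\vt}=\frac1s\,\psi_\alpha\Big(x^{-1/\alpha}\big(e^{-\tau}R_{\mathbf c}-j_\alpha(x)\big)\Big).
\end{equation}
Lemma \ref{L:stable} (ii) then gives, for all $\vt$,
\begin{equation}\label{E:coer}
\ell_\vt\le C-\tau-\tfrac32\log\big(1+e^{-\tau}|R_{\mathbf c}|\big).
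\end{equation}
In particular $\tau_n$ is bounded above. Let $\Lambda_n=e^{-\tau_n}(1+|\mathbf c_n|)$ and suppose that $\Lambda_n\to\infty$ along a subsequence. We apply Lemma \ref{L:strip} with $r_n=(1+|\mathbf c_n|)\Lambda_n^{-1/6}$. It shows that $e^{-\tau_n}|R_{\mathbf c_n}|\ge\Lambda_n^{5/6}$ outside a set of $\Pi_n$-measure $o(1)$. Since $-\tau_n\le\log\Lambda_n$, \eqref{E:coer} yields
\[
M_n(\vt_n)\le C+\log\Lambda_n-\big(\tfrac54-o(1)\big)\log\Lambda_n\to-\infty,
\]
a contradiction. So $\Lambda_n$ is bounded, and $(\mathbf c_n,\tau_n)$ is bounded.

Take a subsequence along which $(\mathbf c_n,\tau_n,\alpha_n)\to(\mathbf c,\tau,\alpha)\in\R^3\times[1,2]$. The functions $e^{\ell_{\vt_n}}$ are uniformly bounded and converge locally uniformly to the function $g(x,y)$ given by the right-hand side of \eqref{E:repar}. For each $x$, $g(x,\cdot)$ is a probability density. Applying \eqref{E:U} to $\max(\ell_{\vt_n},-k)$ and letting $k\to\infty$, we get
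\[
\Pi(\log g)\ge\limsup M_n(\vt_n)\ge\Pi(\log\varphi_{\alpha_0}).
\]
By Jensen's inequality, $g(x,\cdot)=\varphi_{\alpha_0}$ for $\nu$-almost every $x$. Comparing the moduli of the characteristic functions, we find $\alpha=\alpha_0$ and $\tau=0$. Then $\mu_n$ converges to some $\mu$ with $\mu_1-\mu_2x=0$ for $\nu$-almost every $x$, so $\mu=0$.

If $\theta_n\in K$, then $\rho\le Cn^{-1/2}$, and Proposition \ref{P:exp} gives $|\bar p(z)-\varphi_{\alpha_n}(z)|\le Cn^{-1/2}(1+z^2)^{-1}$. As $t_{\alpha_n}$ is now bounded, \eqref{E:coer} remains true when $\varphi_{\alpha_n}$ is replaced by $\bar p$, and the limit $g$ is unchanged. So the same proof applies to $M_n^*$.
\end{proof}

\begin{lem}\label{L:root}
If $\theta_n\in K_n$ and $\nabla M_n(\vt_n)=0$, then $\vt_n\to\vt_0$.
\end{lem}

\begin{proof}
The equations $\partial_\tau M_n=0$ and $\mu\cdot\nabla_\mu M_n=0$ read
\begin{equation}\label{E:eqs}
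\Pi_n\big(k_{\alpha_n}(z)\big)=0,\qquad\Pi_n\big(h_{\alpha_n}(z)\,m/s\big)=0 .
\end{equation}
By \eqref{E:k}, uniformly in $\alpha\in A$, $k_\alpha$ is bounded above and is less than $-1/2$ outside a compact interval $[-z_0,z_0]$. The first equation therefore forces $\Pi_n(|z|\le z_0)\ge c>0$. Now $z=e^{-\tau}x^{-1/\alpha}R_{\mathbf c}$ with $\mathbf c=(\mu_1,-\mu_2)/\delta_0$. So Lemma \ref{L:strip} implies
\[
1+|\mu_n|\le Ce^{\tau_n}.
\]
It follows that $1/s$ and $m/s$ are bounded. Hence $z_-\le C(1+y_-)$, and $|h_{\alpha_n}(z)y|\le CW(y)$ by \eqref{E:der}. Adding the two equations \eqref{E:eqs}, we obtain
\[
1=-\Pi_n\big(h_{\alpha_n}(z)\,y/s\big)\le Ce^{-\tau_n}.
\]
Thus $(\mu_n,\tau_n)$ is bounded. Since $|\log\delta|\le l_n=o(\log n)$ on $K_n$, \eqref{E:Tn} shows that $\alpha_n\to\alpha_0$.

By \eqref{E:C2}, every limit point $(\mu,\tau,\alpha_0)$ of $(\vt_n)$ is a stationary point of $M$. With the function $H$ of Lemma \ref{L:entropy} for the index $\alpha_0$, we have
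\[
M(\mu,\tau,\alpha_0)=M(\vt_0)-\int H(m(x),\tau)\,\nu(dx).
\]
Recall that $m(x)$ is linear in $\mu$. Applying $\mu\cdot\nabla_\mu+(1-e^{-\alpha_0\tau})\partial_\tau$, we get
\[
\int\big[m\,\partial_mH+(1-e^{-\alpha_0\tau})\partial_\tau H\big](m(x),\tau)\,\nu(dx)=0 .
\]
By Lemma \ref{L:entropy}, $\tau=0$ and $m(x)=0$ for $\nu$-almost every $x$. So $\mu=0$.
\end{proof}

\begin{lem}\label{L:exact}
If $\theta_n\in K$ and $\vt_n\to\vt_0$, then
\[
L_n^*(\theta_n)-L_n(\theta_n)=o\big(1+\sqrt n\,|\vt_n-\vt_0|\big).
\]
\end{lem}

\begin{proof}
Since $\tau_n\to0$ and $\log\delta$ is bounded on $K$, \eqref{E:Tn} gives $|\alpha_n-\alpha_0|\le C/\log n$. In particular $\rho\le Cn^{-1/\alpha_0}$. Let $z_i=z_i^n(\theta_n)$, and define $\eta_i,r_i,\ve_i$ as in the proof of Theorem \ref{T:TV}, for $\theta=\theta_n$. Then
\[
L_n^*(\theta_n)-L_n(\theta_n)=\sum_i\log(1+\eta_i+r_i),\qquad|r_i|\le\frac{Cn^{-2/\alpha_0}}{(1+z_i^2)\varphi_{\alpha_n}(z_i)} .
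\]
Fix $\gamma'\in(\gamma,2/\alpha_0)$. We claim that for $n$ large and all $i$,
\begin{equation}\label{E:claim}
\frac1{(1+z_i^2)\varphi_{\alpha_n}(z_i)}\le CW(y_i)^{\gamma'}.
\end{equation}
For $z_i\ge0$ this is clear from \eqref{E:tails}. For $z_i<0$, note that $W(y_i)\le n\Pi_n(W)\le Cn$, so that $(y_i)_-\le C\sqrt{\log n}$. Moreover $m\to0$ and $s\to1$ uniformly in $x$, and $|\alpha_n-\alpha_0|\le C/\log n$. Hence, uniformly in $i$,
\[
B_{\alpha_n}(z_i)_-^{\alpha_n/(\alpha_n-1)}\le(1+o(1))B_{\alpha_0}(y_i)_-^{\alpha_0/(\alpha_0-1)}+C .
\]
As $\gamma'>\gamma$, \eqref{E:claim} follows from \eqref{E:tails}. We deduce that
\[
\sum_i|r_i|\le Cn^{-2/\alpha_0}\big(n\Pi_n(W)\big)^{\gamma'}\to0,\qquad\sum_i\eta_i^2\le Cn^{1-2/\alpha_0}\Pi_n(W)\to0 ,
\]
where the second bound uses \eqref{E:der}, \eqref{E:dbound} and Lemma \ref{L:stable}. Therefore $L_n^*(\theta_n)-L_n(\theta_n)=\sum_i\eta_i+o(1)$.

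It remains to consider the three terms of $\eta$. By \eqref{E:dbound}, $nd_1\to0$ uniformly in $x$, so the contribution of $d_1h_{\alpha_n}$ tends to zero. By \eqref{E:d}, $nd_2=A_n+A_n'/x$ with bounded sequences $A_n,A_n'$. By \eqref{E:U}, both $\Pi_n(k_{\alpha_n}(z))$ and $\Pi_n(k_{\alpha_n}(z)/x)$ tend to zero, because $k_{\alpha_0}$ is centered. So the contribution of $d_2k_{\alpha_n}$ also tends to zero. Finally,
\[
\sum_i\ve_i\chi_{\alpha_n}(z_i)=\delta_0n^{1-1/\alpha_0}\,\Pi_n\big(x^{1/\alpha_0-1}s\,\chi_{\alpha_n}(z)\big).
\]
By \eqref{E:der} and since $\gamma>1$, the gradient of $s\chi_\alpha(z)$ with respect to $\vt$ is bounded by $CW$ near $\vt_0$. In view of \eqref{E:chi0}, the last sum is $o(1)+O(n^{1-1/\alpha_0}|\vt_n-\vt_0|)$. We conclude with $1-1/\alpha_0<1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:global}}

We stay in the deterministic setting of Section \ref{Ss:red}. By \eqref{E:C2}, there is a ball $B$ centered at $\vt_0$ on which $\nabla^2M_n\le-2c\,Id$ for $n$ large, and $\nabla M_n(\vt_0)\to0$. So for $n$ large, $M_n$ has exactly one stationary point $\hat\vt_n$ in $B$. We have $\hat\vt_n\to\vt_0$ and
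\begin{equation}\label{E:conc}
M_n(\hat\vt_n)-M_n(\vt)\ge c|\vt-\hat\vt_n|^2,\qquad\vt\in B .
\end{equation}
By Lemma \ref{L:max}, for $n$ large, $M_n<M_n(\vt_0)$ everywhere outside $B$. Hence $\hat\theta_n=T_n^{-1}(\hat\vt_n)$ is the unique maximizer of $L_n$ on $\Theta'$. By Lemma \ref{L:root}, for $n$ large, every stationary point of $L_n$ in $K_n$ is mapped by $T_n$ into $B$, and is therefore equal to $\hat\theta_n$. Moreover Taylor's formula gives
\[
\sqrt n(\hat\vt_n-\vt_0)=J_n^{-1}\Delta_n,\qquad J_n=-\int_0^1\nabla^2M_n\big(\vt_0+t(\hat\vt_n-\vt_0)\big)dt\to I .
\]

By the subsequence principle, the uniqueness statements hold with probability tending to one, and $J_n\to I$ in probability. Since $\Delta_n$ is tight, \eqref{E:chart} and \eqref{E:score} give \eqref{E:lin}. In particular $\hat\theta_n\to\theta_0$ in probability, so that $\hat\theta_n\in\Theta\cap K_n$ with probability tending to one.

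\subsection{Proof of Theorem \ref{T:LAMN} and Corollary \ref{C:eff}}

\underline{Proof of (i).} In the deterministic setting, let $|v_n|\le R$ and $\theta_n=\theta_0+u_nv_n$. By \eqref{E:chart}, $\vt_n=T_n(\theta_n)=\vt_0+(v_n+o(1))/\sqrt n$. We apply Lemma \ref{L:exact} to $\theta_n$ and to $\theta_0$, and then \eqref{E:C2}. This gives
\begin{align*}
L_n^*(\theta_n)-L_n^*(\theta_0)&=n\big(M_n(\vt_n)-M_n(\vt_0)\big)+o(1)\\
&=v_n^T\Delta_n-\tfrac12v_n^TI_nv_n+o(1+|\Delta_n|).
\end{align*}
The sequence $(v_n)$ is arbitrary. So the supremum in (i), divided by $1+|\Delta_n|$, tends to zero in probability, and $\Delta_n$ is tight.

\medskip\noindent
\underline{Proof of (ii).} By Theorem \ref{T:global} we may also assume, in the deterministic setting, that $\hat\theta_n\in K$ for $n$ large. Let $\vt_n^*=T_n(\theta_n^*)$. By Lemma \ref{L:exact}, $M_n^*(\vt_n^*)\ge M_n^*(\vt_0)\to M(\vt_0)$. So $\vt_n^*\to\vt_0$ by Lemma \ref{L:max}. Put $e_n=\sqrt n|\vt_n^*-\hat\vt_n|$ and $e_n'=\sqrt n|\hat\vt_n-\vt_0|$. From \eqref{E:conc}, the inequality $L_n^*(\theta_n^*)\ge L_n^*(\hat\theta_n)$ and Lemma \ref{L:exact}, we obtain
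\[
c\,e_n^2\le L_n(\hat\theta_n)-L_n(\theta_n^*)\le o(1+e_n+e_n').
\]
Hence $e_n/(1+e_n')\to0$. This convergence thus holds in probability. As $e_n'$ is tight, $e_n\to0$ in probability, and \eqref{E:chart} gives the result.

\medskip\noindent
\underline{Proof of Corollary \ref{C:eff}.} By Theorem \ref{T:LAMN} (i), the likelihood ratio of $P^n_{\theta_n}$ with respect to $P^n_{\theta_0}$ converges in law to $\exp(v^TI^{1/2}\mathcal N-\frac12v^TIv)$, jointly with $(\Delta_n,I_n)$. This variable has conditional mean one given $I$. Used as a density, it leaves the law of $I$ unchanged and shifts $\mathcal N$ by $I^{1/2}v$. Regularity then follows from \eqref{E:lin} and Le Cam's third lemma.

The lower bound is the local asymptotic minimax theorem for LAMN families, see Jeganathan \cite{Jeg} and Le Cam and Yang \cite[Chapter 6]{LY}. By regularity, the risk of $\hat\theta_n$ converges to $\E F(I^{-1/2}\mathcal N)$ along every convergent sequence $(v_n)$, hence uniformly on $\{|v|\le R\}$.

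\begin{thebibliography}{99}

\bibitem{BC} E. Bayraktar and E. Cl\'ement. Estimation of a pure-jump stable Cox-Ingersoll-Ross process. \emph{Bernoulli} 31(1) (2025), 484--508. Numbering refers to arXiv:2304.02386, revision of February 2024.

\bibitem{BDN} A. Brouste, L. Denis and T. B. T. Ng\^o. LAMN-like property for stable L\'evy SDEs and application to asymptotic efficiency in the constant scale coefficient case. Preprint, hal-04348383.

\bibitem{BM} A. Brouste and H. Masuda. Efficient estimation of stable L\'evy process with symmetric jumps. \emph{Stat. Inference Stoch. Process.} 21 (2018), 289--307.

\bibitem{Cle} E. Cl\'ement. Hellinger and total variation distance in approximating L\'evy driven SDEs. \emph{Ann. Appl. Probab.} 33 (2023), 2176--2209.

\bibitem{CG20} E. Cl\'ement and A. Gloter. Joint estimation for SDE driven by locally stable L\'evy processes. \emph{Electron. J. Stat.} 14 (2020), 2922--2956.

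\bibitem{CGN} E. Cl\'ement, A. Gloter and H. Nguyen. LAMN property for the drift and volatility parameters of a SDE driven by a stable L\'evy process. \emph{ESAIM Probab. Stat.} 23 (2019), 136--175.

\bibitem{FuLi} Z. Fu and Z. Li. Stochastic equations of non-negative processes with jumps. \emph{Stochastic Process. Appl.} 120 (2010), 306--330.

\bibitem{Jeg} P. Jeganathan. Some asymptotic properties of risk functions when the limit of the experiment is mixed normal. \emph{Sankhy\=a Ser. A} 45 (1983), 66--87.

\bibitem{JMS} Y. Jiao, C. Ma and S. Scotti. Alpha-CIR model with branching processes in sovereign interest rate modeling. \emph{Finance Stoch.} 21 (2017), 789--813.

\bibitem{KM} E. Kawamo and H. Masuda. Asymptotic inference for skewed stable Ornstein-Uhlenbeck process. arXiv:2601.19071 (2026).

\bibitem{KW} K. Kawazu and S. Watanabe. Branching processes with immigration and related limit theorems. \emph{Theory Probab. Appl.} 16 (1971), 36--54.

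\bibitem{LY} L. Le Cam and G. L. Yang. \emph{Asymptotics in Statistics: Some Basic Concepts}, second edition. Springer, 2000.

\bibitem{Len} E. Lenglart. Relation de domination entre deux processus. \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 171--179.

\bibitem{Masuda19} H. Masuda. Non-Gaussian quasi-likelihood estimation of SDE driven by locally stable L\'evy process. \emph{Stochastic Process. Appl.} 129 (2019), 1013--1059.

\bibitem{Masuda23} H. Masuda. Optimal stable Ornstein-Uhlenbeck regression. \emph{Jpn. J. Stat. Data Sci.} 6 (2023), 573--605.

\bibitem{Nolan} J. P. Nolan. Parameterizations and modes of stable distributions. \emph{Statist. Probab. Lett.} 38 (1998), 187--195.

\bibitem{Wald} A. Wald. Note on the consistency of the maximum likelihood estimate. \emph{Ann. Math. Statist.} 20 (1949), 595--601.

\bibitem{Zol} V. M. Zolotarev. \emph{One-dimensional Stable Distributions}. Translations of Mathematical Monographs 65, American Mathematical Society, 1986.

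\end{thebibliography}

\end{document}
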